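\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bK}{\mathbb K}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Semisimplicity by integration by parts]{Semisimplicity of the Kontsevich-Zorich cocycle by integration by parts}
\author{Claude}
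\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Filip's theorem that $\SL_2\bR$-invariant subbundles of the Kontsevich-Zorich cocycle, and of its tensor powers, are compatible with the Hodge structure and satisfy Deligne semisimplicity.
The Theorem of the Fixed Part and the versions for flat bundles are also obtained.

Following an argument of Corlette for harmonic metrics, we integrate the divergence of one bounded vector field.
No Lyapunov exponents, random walks or algebraic hulls are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A flat surface is a compact Riemann surface $\Sigma$ with a nonzero holomorphic $1$-form $\omega$.
The group $G=\SL_2\bR$ acts on each stratum of flat surfaces by acting linearly on the pair $(\Re\omega,\operatorname{Im}\omega)$.
Transporting $H^1(\Sigma)$ along orbits by the Gauss-Manin connection gives the Kontsevich-Zorich cocycle.
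See \cite{Filip_survey} for an introduction.

The same cohomology groups carry a Hodge structure, which the cocycle does not preserve.
Over an algebraic base, the theorems of Deligne and Schmid \cite{Deligne_II,Deligne,Schmid} nevertheless tie the flat subbundles to the Hodge structure.
Filip \cite{Filip} proved the analogue for subbundles that are only measurable, and only parallel along $G$-orbits.
His theorem is a main ingredient in the proof that orbit closures are algebraic \cite{Filip_alg}.
The purpose of this paper is to prove it more simply.

\subsection{Main results}

Let $X$ be the area one locus in a stratum.
As in \cite{Filip}, we pass to a finite cover to remove orbifold points.
Fix an ergodic $G$-invariant probability measure $\mu$ on $X$.

A \emph{tensor bundle} $E$ is a tensor product of copies of the Hodge bundle $H^1$ and its dual, with coefficients in $\bK=\bR$ or $\bC$.
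It has a Hodge metric and a Hodge decomposition $E_\bC=\bigoplus_{p+q=n}E^{p,q}$.
An element $z$ of the Deligne torus $\bS=\bC^\times$ acts on $E^{p,q}$ by $z^p\bar z^q$.
For $z=i$ this is the Hodge-star, or Weil, operator.

A measurable section, subbundle or bundle map is \emph{invariant} if it is parallel for the Gauss-Manin connection along $\mu$-a.e.\ orbit.
Objects that agree a.e.\ are identified.
The following three theorems are the semisimplicity results of \cite{Filip}.

\begin{theorem}
\label{thm:torus}
Let $V$ be an invariant subbundle of a tensor bundle $E$.
Then $z\cdot V$ is invariant for every $z\in\bS$, and so is the Hodge-orthogonal complement of $V$.
\end{theorem}

In the next statement, a Hodge structure of weight $m$ on a complex vector space means a direct sum decomposition indexed by $p+q=m$, with no condition on conjugates.

\begin{theorem}[Deligne semisimplicity]
\label{thm:deligne}
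Let $E$ be a tensor bundle of weight $n$.
There are irreducible invariant subbundles $V_j\subset E$, division algebras $A_j$ acting on them, $A_j$-modules $W_j$, and an invariant isomorphism
\begin{equation}
\label{eq:decomp}
E\cong\bigoplus_j V_j\otimes_{A_j}W_j
\end{equation}
with the following properties.
\begin{itemize}
\item[(i)] Every invariant subbundle of $E$ equals $\bigoplus_j V_j\otimes_{A_j}W_j'$ for some $A_j$-submodules $W_j'\subset W_j$.
\item[(ii)] The $V_j$ and $W_j$ carry pure Hodge structures preserved by $A_j$.
The isomorphism \eqref{eq:decomp} respects Hodge structures and its summands are Hodge-orthogonal.
\item[(iii)] On a.e.\ Teichm\"uller disk, $V_j$ is a polarized variation of Hodge structure: its Hodge filtration is holomorphic and Griffiths transverse, and it has a flat polarization.
\end{itemize}
If $\bK=\bC$, then $A_j=\bC$, the weight of $V_j$ is $n$, and its polarization is a flat hermitian form, in general indefinite.
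\end{theorem}

On an affine invariant manifold one can also consider \emph{flat} objects, those which are parallel in all directions.

\begin{theorem}
\label{thm:flat}
Let $E$ be a tensor bundle over an affine invariant manifold $\cM$.
The Hodge components of a flat section of $E$ are flat.
Theorems \ref{thm:torus} and \ref{thm:deligne} hold with ``flat'' in place of ``invariant'', and the $V_j$ are then polarized variations of Hodge structure over $\cM$.
\end{theorem}

From these theorems Filip goes on to deduce polynomiality of invariant subbundles and real multiplication.
We do not revisit those deductions.

\subsection{Remarks and references}

The proof in \cite{Filip} has four ingredients.
\begin{itemize}
\item Invariant complements come from reductivity of the algebraic hull.
This is taken from \cite[Appendix A]{EM}, rests on Forni's formulas for Lyapunov exponents, and must be transferred to tensor powers.
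\item Curvature computations for Hodge bundles attach a subharmonic function to an invariant section.
\item That function is shown to be constant using the Oseledets theorem, the random ergodic theorem, and tracking of geodesics by random walks.
\item The Hodge structures on the $W_j$ come from lifting a projective representation of $\bS$.
\end{itemize}
Baron's recent extension to products of strata \cite{Baron} follows the same plan.

Here the first three ingredients are replaced by the identity \eqref{eq:div}, and the fourth by an orthogonal projection.
In particular, invariant complements are constructed and not quoted.
The only estimate needed is Forni's bound on the second fundamental form, an instance of the Cauchy-Schwarz inequality.

The method has a well-known model.
Corlette \cite{Corlette} showed by integration by parts that a flat bundle with a harmonic metric on a compact manifold is semisimple.
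In Simpson's work \cite{Simpson}, where Hodge metrics are basic examples of harmonic metrics, the computation appears as a Chern-Weil formula.
Koziarz and Maubon \cite[Section 2.2]{KM} use such a formula along the leaves of a foliation of a compact K\"ahler manifold.
For isotropic subspaces in weight one, \eqref{eq:div} is a form of the variational formula of Kontsevich and Forni \cite{Forni,FMZ}, which is applied to isotropic invariant subbundles in \cite[Appendix A]{EM}.

Our observation is that Corlette's argument needs neither compactness nor transverse regularity, because an orthogonal projection is always bounded.
It therefore applies to every measurable invariant subbundle of every tensor bundle.
Applied to the graph of a section, it also gives the Theorem of the Fixed Part.

The passage from sections to subbundles through $\End(E)$ is as in \cite{Deligne,Filip}.
Lemma \ref{lem:split} adapts the usual proof that derivations of a finite-dimensional $*$-algebra are inner.
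The use of the integral lattice in Section \ref{sec:flat} is Deligne's \cite{Deligne_II}, and appears also in \cite{Filip}.

\subsection{Outline of the paper}

Section \ref{sec:geometry} recalls the form of the Gauss-Manin connection and derives a first order equation from it.
Section \ref{sec:ss} contains the integration by parts and the proofs of Theorems \ref{thm:torus} and \ref{thm:deligne}.
Section \ref{sec:flat}, which is not needed for those two theorems, treats flat bundles.

\section{Differential geometry of Hodge bundles}
\label{sec:geometry}

The material in this section is classical.
Adjoints are always taken for the positive-definite Hodge metric $\ip{-}{-}$, and $\norm{a}^2=\tr(aa^*)$ for an endomorphism $a$.
Real bundles are complexified whenever Hodge components are mentioned.

\subsection{The Gauss-Manin connection}

Consider the matrices
\[
Y_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
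Y_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
and use the same letters for the vector fields they induce on $X$.
Let $D_k$ be the Gauss-Manin derivative along $Y_k$.
The commutator $[Y_1,Y_2]$ generates $\SO_2$.
Since the connection is flat, a section is parallel along an orbit exactly when $D_1$ and $D_2$ annihilate it there.

The group $\SO_2$ does not change the Riemann surface, and the orbit of $(\Sigma,\omega)$ projects to a holomorphic disk $\SO_2\backslash G$ in Teichm\"uller space, its Teichm\"uller disk.
The vectors $Y_1$ and $Y_2$ project to the Beltrami differentials $\bar\omega/\omega$ and $i\bar\omega/\omega$.
Thus on the disk $Y_2$ is $i$ times $Y_1$.

\begin{proposition}
\label{prop:GM}
On any tensor bundle we have
\begin{equation}
\label{eq:GM}
D_k=\nabla_k+\Psi_k,\qquad \Psi_1=\sigma+\sigma^*,\qquad \Psi_2=i\sigma-i\sigma^*.
\end{equation}
Here $\nabla$ is a connection preserving the Hodge metric and each $E^{p,q}$, and $\sigma$ is a bundle map sending $E^{p,q}$ to $E^{p-1,q+1}$.
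The norm of $\sigma$ is bounded on $X$.
\end{proposition}

\begin{proof}
By the Leibniz rule it suffices to treat $H^1$.
Let $\nabla$ and $\Psi$ be the diagonal and off-diagonal parts of $D$ for the splitting $H^{1,0}\oplus H^{0,1}$.
This splitting is orthogonal for the hermitian intersection form, which equals the Hodge metric on $H^{1,0}$ and its negative on $H^{0,1}$.
Flatness of that form says that $\nabla$ is unitary and $\Psi_k$ is self-adjoint.

Because $H^{1,0}$ is a holomorphic subbundle, the block $H^{1,0}\to H^{0,1}$ of $\Psi$ is complex linear in the tangent vector.
Calling $\sigma$ its value on $Y_1$ gives \eqref{eq:GM}.
Finally, for holomorphic $1$-forms $\alpha,\beta$ the Rauch variational formula and Cauchy-Schwarz give
\[
|\ip{\sigma\alpha}{\bar\beta}|=\frac12\left|\int_\Sigma\alpha\beta\,\frac{\bar\omega}{\omega}\right|\le|\alpha|\,|\beta|,
\]
see \cite{Forni} or \cite[Lemmas 2.1 and 2.3]{FMZ}.
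\end{proof}

The operators $\nabla_k$ and $\Psi_k$ are real.
Note that $\End(E)$ is again a tensor bundle, on which $D_ka=\nabla_ka+[\Psi_k,a]$.

\subsection{Harmonicity}

Let $J$ be the real skew-adjoint endomorphism of $E$ that acts on $E^{p,q}$ by $i(p-q)$.
Proposition \ref{prop:GM} says that
\begin{equation}
\label{eq:J}
\nabla_kJ=0,\qquad [J,\sigma]=-2i\sigma,\qquad [J,\sigma^*]=2i\sigma^*.
\end{equation}

\begin{lemma}
\label{lem:harmonic}
We have $D_1\Psi_1+D_2\Psi_2=0$.
\end{lemma}

\begin{proof}
From \eqref{eq:GM} and \eqref{eq:J} we find
\begin{equation}
\label{eq:DJ}
D_1J=[\Psi_1,J]=2\Psi_2,\qquad D_2J=[\Psi_2,J]=-2\Psi_1.
\end{equation}
Hence $2(D_1\Psi_1+D_2\Psi_2)=-[D_1,D_2]J$.
By flatness, $[D_1,D_2]$ is a derivative along $\SO_2$-orbits, and on these the Hodge structure is constant.
\end{proof}

\section{Semisimplicity}
\label{sec:ss}

We first show that the orthogonal projection to an invariant subbundle commutes with $\Psi_1$ and $\Psi_2$.
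Everything after that is linear algebra.

\subsection{Integration by parts}

In this subsection $E$ may be any finite orthogonal direct sum of tensor bundles, possibly of different weights.
Let $V\subset E$ be an invariant subbundle and let $P$ be the Hodge-orthogonal projection to $V$.
The projection is measurable on $X$.
It is smooth along a.e.\ orbit, since there $V$ is parallel and the metric is smooth.

\begin{lemma}
\label{lem:identity}
Along any orbit on which $V$ is parallel, we have
\begin{gather}
D_kP=-2P\Psi_k(1-P),\label{eq:DP}\\
Y_1\tr(P\Psi_1)+Y_2\tr(P\Psi_2)=-2\sum_{k=1}^2\norm{P\Psi_k(1-P)}^2.\label{eq:div}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $Ps=s$ for parallel sections $s$ of $V$ gives $(D_kP)P=0$.
Taking adjoints, $P(D_kP)^*=0$.
Differentiating $P^2=P$ then gives $D_kP=P(D_kP)$.

In $D_kP=\nabla_kP+[\Psi_k,P]$ the first term is self-adjoint and the second is skew-adjoint, so
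\[
D_kP-(D_kP)^*=2[\Psi_k,P].
\]
Multiplying on the left by $P$ yields \eqref{eq:DP}.
By Lemma \ref{lem:harmonic}, the left side of \eqref{eq:div} is therefore
\[
\sum_k\tr\big((D_kP)\Psi_k\big)=-2\sum_k\tr\big(P\Psi_k(1-P)\Psi_k\big).
\]
This is the right side, since $P$ and $\Psi_k$ are self-adjoint.
\end{proof}

\begin{proposition}
\label{prop:key}
The projection $P$ is invariant, and commutes with $\Psi_1$ and $\Psi_2$ along a.e.\ orbit.
\end{proposition}

\begin{proof}
The functions $f_k=\tr(P\Psi_k)$ are bounded, and $F=Y_1f_1+Y_2f_2$ is nonpositive by \eqref{eq:div}.
Choose a smooth compactly supported $\rho\ge0$ on $G$ with Haar integral $1$.
View $Y_k$ also as the vector field on $G$ generating left translation by $e^{tY_k}$, which preserves Haar measure.
For a.e.\ $x$, integration by parts on $G$ gives
\[
\int_G\rho(g)F(gx)\,dg=-\sum_k\int_G(Y_k\rho)(g)\,f_k(gx)\,dg.
\]
Integrate over $x$.
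By Fubini and the invariance of $\mu$,
\[
\int_XF\,d\mu=-\sum_k\left(\int_GY_k\rho\,dg\right)\left(\int_Xf_k\,d\mu\right)=0.
\]
So $F=0$ a.e.
Being continuous along orbits, $F$ vanishes identically on a.e.\ orbit, again by Fubini.

On such an orbit $P\Psi_k(1-P)=0$ by \eqref{eq:div}.
This equation and its adjoint say that $[\Psi_k,P]=0$, and \eqref{eq:DP} gives $D_kP=0$.
\end{proof}

\subsection{Theorem of the Fixed Part}
\label{subsec:fixed}

From here on $E$ is a tensor bundle of weight $n$.

\begin{theorem}[Fixed Part]
\label{thm:fixed}
Let $\phi$ be an invariant section of $E$.
Then $\nabla_k\phi=0$ and $\Psi_k\phi=0$ along a.e.\ orbit, and every Hodge component $\phi^{p,q}$ is invariant.
The Hodge inner product of two invariant sections is a.e.\ constant.
\end{theorem}

\begin{proof}
Consider $\bK\oplus E$, where $\bK$ is the trivial tensor bundle.
The line spanned by $(1,\phi)$ is an invariant subbundle, so by Proposition \ref{prop:key} it contains $\Psi_k(1,\phi)=(0,\Psi_k\phi)$.
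This forces $\Psi_k\phi=0$.

By \eqref{eq:GM}, the section $\phi$ is then annihilated by $\nabla_k$, $\sigma$ and $\sigma^*$.
Each of these operators is homogeneous for the Hodge grading, so it annihilates each $\phi^{p,q}$.
Hence $D_k\phi^{p,q}=0$.
The last claim holds because $\nabla$ is unitary and $\mu$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
By Proposition \ref{prop:key}, $P$ is an invariant section of $\End(E)$, so its kernel $V^\perp$ is invariant.
By Theorem \ref{thm:fixed}, the endomorphism $zPz^{-1}=\sum z^p\bar z^qP^{p,q}$ is invariant too.
Its image is $z\cdot V$.
\end{proof}

\subsection{Deligne semisimplicity}
\label{subsec:deligne}

Let $\cA$ be the algebra of invariant endomorphisms of $E$.
By Theorem \ref{thm:fixed} for $\End(E)$, it consists of the $a$ with $\nabla_ka=0$ and $[\Psi_k,a]=0$.
It is therefore closed under adjoints.
It is also closed under $a\mapsto[J,a]=\sum i(p-q)a^{p,q}$.
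Since inner products of its elements are constant, these elements are bounded and $\dim\cA\le(\operatorname{rank}E)^2$.

The next lemma splits $J$ into two parts, which will act on the two factors in \eqref{eq:decomp}.

\begin{lemma}
\label{lem:split}
We can write $J=S+T$ with $S$ and $T$ skew-adjoint, $S\in\cA$, and $T$ commuting with every element of $\cA$.
\end{lemma}

\begin{proof}
Give the bounded measurable endomorphisms of $E$ the inner product $(a,b)=\int\Re\tr(ab^*)\,d\mu$.
Let $S$ be the orthogonal projection of $J$ to $\cA$, and put $T=J-S$.
Taking adjoints is an isometry preserving $\cA$, so $S$ and $T$ are skew-adjoint.
For $a\in\cA$, the element $b=[T,a]=[J,a]-[S,a]$ lies in $\cA$.
As $T$ is orthogonal to $\cA$,
\[
(b,b)=\int\Re\tr\big([T,a]\,b^*\big)\,d\mu=\int\Re\tr\big(T\,[a,b^*]\big)\,d\mu=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deligne}]
\textbf{Step 1: the decomposition.}
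Invariant subbundles have a.e.\ constant rank, by ergodicity.
By Proposition \ref{prop:key} and induction on the rank, each is a direct sum of irreducible ones.
Kernels and images of invariant maps are invariant, so Schur's lemma holds.

Choose one $V_j\subset E$ in each isomorphism class of irreducible invariant subbundles.
Writing $\Hom_G$ and $\End_G$ for invariant maps, put
\[
A_j=\End_G(V_j)^{\mathrm{op}},\qquad W_j=\Hom_G(V_j,E).
\]
The division algebra $A_j$ acts on $V_j$ on the right and on $W_j$ on the left.
Both $A_j$ and $W_j$ are finite-dimensional, since they embed in $\cA$ by $w\mapsto wP_j$, where $P_j$ is the orthogonal projection to $V_j$.

Let $V'\subset E$ be invariant.
Writing $V'$ as a direct sum of irreducibles shows that evaluation
\[
\bigoplus_jV_j\otimes_{A_j}\Hom_G(V_j,V')\longrightarrow V',\qquad v\otimes w\mapsto w(v)
\]
is an isomorphism.
For $V'=E$ this is \eqref{eq:decomp}, and in general it is (i).

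Let $E_j\subset E$ be the $j$-th summand.
For $l\neq j$ the orthogonal projection from $E_j$ to $E_l$ is invariant, hence zero.
So the summands are orthogonal.
Moreover $\cA=\prod_j\End_{A_j}(W_j)$, and the center of $\cA$ is the product of the centers $Z_j$ of the $A_j$.
Each $Z_j$ is $\bR$ or $\bC$.

\smallskip
\noindent\textbf{Step 2: the Hodge structures.}
A Hodge structure of weight $m$ is the same as an operator $L$ with $e^{\pi L}=(-1)^m$.
Such an $L$ is diagonalizable over $\bC$, and the $(p,q)$-part is its eigenspace for $i(p-q)$, where $p+q=m$.
On a tensor product, the operators and the weights add.

Take $S$ and $T$ from Lemma \ref{lem:split}.
They commute and $e^{\pi J}=(-1)^n$, so $e^{\pi S}=(-1)^ne^{-\pi T}$.
The left side belongs to $\cA$ and the right side commutes with $\cA$.
Thus $e^{\pi S}$ acts on $E_j$ by a unitary element $\zeta_j\in Z_j$.

If $Z_j=\bR$, then $\zeta_j=\pm1$.
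If $Z_j=\bC$, the adjoint acts on $Z_j$ by complex conjugation, because $a^*a\geq0$.
Then $\zeta_j=e^{\pi c}$ with $c\in Z_j$ skew-adjoint.
Replacing $S,T$ by $S-c,T+c$ makes $\zeta_j=1$ and keeps the conclusions of Lemma \ref{lem:split}.
We may therefore assume that
\[
e^{\pi S}=(-1)^{m_j},\qquad e^{\pi T}=(-1)^{n-m_j}\qquad\text{on }E_j,
\]
where $m_j\in\{0,1\}$, and $m_j=0$ if $\bK=\bC$.

The operator $T$ commutes with $P_j$ and with $wP_j$ for all $w\in W_j$.
So it preserves $V_j$, commutes with $A_j$, and defines on $V_j$ a Hodge structure of weight $n-m_j$.
The operator $w\mapsto Sw$ on $W_j$ commutes with $A_j$ and defines a Hodge structure of weight $m_j$.
Finally,
\[
J\,w(v)=w(Tv)+(Sw)(v),
\]
so evaluation respects Hodge structures.
This proves (ii).

\smallskip
\noindent\textbf{Step 3: the variation.}
The operator $T=J-S$ is parallel along $\SO_2$-orbits, so the Hodge structure on $V_j$ descends to Teichm\"uller disks.
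Since $P_j$ and $S$ belong to $\cA$, the operators $\nabla_k,\sigma,\sigma^*$ preserve $V_j$, and \eqref{eq:J} holds with $T$ in place of $J$.
Hence $\nabla_k$ preserves $V_j^{p,q}$, while $\sigma$ lowers $p$ by one and $\sigma^*$ raises it by one.
By \eqref{eq:GM}, the antiholomorphic and holomorphic derivatives are
\[
D_1+iD_2=\nabla_1+i\nabla_2+2\sigma^*,\qquad D_1-iD_2=\nabla_1-i\nabla_2+2\sigma.
\]
The first preserves $F^p=\bigoplus_{r\ge p}V_j^{r,s}$ and the second maps $F^p$ to $F^{p-1}$.
These are holomorphicity and Griffiths transversality.

Let $C=e^{\pi T/2}$ be the Weil operator of $V_j$, and set $Q(u,v)=\ip{Cu}{v}$.
The operator $C$ is unitary, is $\nabla$-parallel, and anticommutes with the self-adjoint operators $\Psi_k$.
So $Q$ is $\nabla$-parallel and $Q(\Psi_ku,v)+Q(u,\Psi_kv)=0$, which makes $Q$ flat.
The Hodge components are $Q$-orthogonal, $Q(u,Cv)=\ip{u}{v}$ is positive-definite, and $Q(v,u)=(-1)^{n-m_j}\overline{Q(u,v)}$.
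Thus $Q$ is a polarization.
When $\bK=\bC$, the flat hermitian form is $i^nQ$, equal to $(-1)^p\ip{-}{-}$ on $V_j^{p,q}$.
This proves (iii).
\end{proof}

\begin{remark}
Flat surfaces entered only through Proposition \ref{prop:GM}.
The proofs apply to any cocycle over an ergodic probability-preserving action of $G$ that gives polarized variations of Hodge structure on the disks $\SO_2\backslash G$, with $\sigma$ bounded.
\end{remark}

\section{Flat bundles}
\label{sec:flat}

Let $\cM$ be an affine invariant manifold, with surfaces of all areas allowed.
We use that $\cM$ is a connected complex manifold mapping holomorphically to the moduli space of curves, and that its area one locus carries an ergodic invariant probability measure $\mu$ of full support.

The splitting $D=\nabla+\Psi$ is defined in all directions on $\cM$.
On a holomorphic disk in $\cM$ with coordinate $t_1+it_2$, we may use the commuting vector fields $\partial/\partial t_k$ in place of $Y_k$.
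Formula \eqref{eq:GM} and Lemmas \ref{lem:harmonic} and \ref{lem:identity} then hold with the same proofs.

\begin{proposition}
\label{prop:keyflat}
Let $V$ be a flat subbundle of a direct sum $E$ of tensor bundles over $\cM$.
Then the orthogonal projection $P$ to $V$ is flat and commutes with $\Psi$ in all directions.
\end{proposition}

\begin{proof}
By \eqref{eq:DP} and self-adjointness of $\Psi$, it is enough to show that $\Psi$ preserves $V$.

Suppose first that $V$ is \emph{unimodular}, meaning that its monodromy has determinants of absolute value one.
Continuing a flat frame $v_1,\dots,v_r$ of $V$ along paths then defines a smooth function on $\cM$:
\[
u=\log|v_1\wedge\dots\wedge v_r|,\qquad du=-\tr(P\Psi).
\]
Along a.e.\ $G$-orbit, $P$ commutes with $\Psi_1$ and $\Psi_2$ by Proposition \ref{prop:key}.
There \eqref{eq:DJ} gives $2\tr(P\Psi_2)=\tr([P,\Psi_1]J)=0$, and likewise $\tr(P\Psi_1)=0$.
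So $u$ is constant on a.e.\ orbit.
It is also continuous and unchanged by scaling $\omega$, hence constant on $\cM$.
Therefore $\tr(P\Psi)=0$ in all directions, and \eqref{eq:div} on arbitrary holomorphic disks shows that $\Psi$ preserves $V$.

A flat subbundle defined over $\bQ$ is unimodular, because its monodromy preserves a lattice.
By the above it admits a flat projection.
Flat projections to it are the solutions of a rational linear system, so there is a rational one.
Thus the monodromy of $E$ is semisimple over $\bQ$, and hence also over $\bR$ and $\bC$.

An arbitrary flat $V$ is consequently the image of a flat endomorphism $a$ of $E$.
The graph of $a$ in $E\oplus E$ is isomorphic to $E$, so it is unimodular and $\Psi$ preserves it.
This means that $\Psi$ commutes with $a$, and so preserves $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Repeat Sections \ref{subsec:fixed} and \ref{subsec:deligne} with flat objects, taking derivatives along all holomorphic disks in $\cM$.
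Proposition \ref{prop:keyflat} replaces Proposition \ref{prop:key}, and connectedness of $\cM$ replaces ergodicity.
In Lemma \ref{lem:split} the endomorphism $b$ is flat and vanishes $\mu$-a.e., so it vanishes everywhere.
\end{proof}

\end{document}
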